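# The minimum rate for partially observed LQG control with decoder side information: vector systems and the sharp worst-case coding gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Kim study a directed-information lower bound $\mathcal R$ on the bit rate needed to control or track a linear Gaussian system when the encoder has a noisy observation and only the decoder has side information. They give convex programs for $\mathcal R$ in the scalar case. We give determinant-maximization programs in every dimension. We then bound the true minimum rate. For a plant with $k$ inputs and any state dimension, fixed-length zero-delay codes achieve $\mathcal R+\frac k2\log(1+\mathcal R/k)+7k+4$ bits per step. In the worst case the logarithmic term is necessary, with the same coefficient, even for variable-length codes.

## 1. Problem and results

Logarithms are base 2. We write $|v|_M^2=v^\top Mv$, and $X^\dagger$ for the pseudoinverse. The product of the nonzero eigenvalues of $X$ is $\det^+X$; empty products equal 1. The set of positive semidefinite matrices with range exactly $\mathcal S$ is $\mathcal P(\mathcal S)$.

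### 1.1 The model

As in [1], let
$$x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad z_t=C_tx_t+v'_t,\qquad y_t=F_tx_t+v_t,\qquad x_t\in\mathbb R^n .$$
The vectors $x_1,w_t,v'_t,v_t$ are independent centered Gaussians with covariances $\Sigma_1^-,W_t,N_t,V_t\succeq0$. There are two cost criteria.

* **Control.** $\mathcal J=\frac1T\sum_{t\le T}E(|x_{t+1}|^2_{Q_t}+|u_t|^2_{R_t})$ with $Q_t,R_t\succ0$. Put $S_T=Q_T$, $M_t=B_t^\top S_tB_t+R_t$, $K_t=-M_t^{-1}B_t^\top S_tA_t$ and $S_{t-1}=Q_{t-1}+A_t^\top S_tA_t-K_t^\top M_tK_t$.
* **Tracking.** $B_t=0$ and $\mathcal J=\frac1T\sum_{t\le T}E|u_t-x_t|^2_{M_t}$ with $M_t\succ0$. Put $K_t=I$.

Let $\Theta_t=K_t^\top M_tK_t$. Fix an integer $k\ge1$ with $\operatorname{rank}K_t\le k$ for all $t$. The choice $k=\min(n,\dim u_t)$ always works.

A *policy* is a sequence of kernels $P(u_t\mid u^{t-1},y^t,z^t)$. A *code* consists of an encoder $P(a_t\mid a^{t-1},z^t)$, with $a_t$ in a prefix-free set of binary words, and a decoder $P(u_t\mid u^{t-1},a^t,y^t)$. The encoder sees neither $y$ nor $u$, and there is no shared randomness. An encoder with a private random seed induces kernels of this form.

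Let $d_*$ be the least cost of any policy. For $D>0$ define
$$\mathcal R(D)=\inf_{\text{policies}}\frac1T\sum_{t\le T}I(z^t;u_t\mid u^{t-1},y^t),\qquad \mathcal R_{\rm op}(D)=\inf_{\text{codes}}\frac1T\sum_{t\le T}E\,\mathrm{length}(a_t),$$
both subject to $\mathcal J\le d_*+D$.

For $T=\infty$ the parameters are constant and averages are replaced by their limits superior. In the control case, $(A,B)$ is stabilizable and $S$ is the stabilizing Riccati solution. For $T=\infty$ we also assume:

**(H)** The Riccati recursion of the Kalman filter that uses both $y$ and $z$ converges to the same limit from every initial covariance. The limiting innovation covariance is nonsingular, and the limiting filter is stable.

Suppose the system is detectable from $(y,z)$. Then (H) is classical when $V,N\succ0$ and $(A,W^{1/2})$ is stabilizable [18, Ch. 4]. Section 2 shows that $W\succ0$ with arbitrary $V,N\succeq0$ is covered as well.

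### 1.2 Previous results

*Computing $\mathcal R$.* Determinant-maximization programs are known for vector systems without side information [3, 4], and with side information when the encoder sees the state exactly [2, 5]. With both partial observation and side information, Li and Kim [1] prove that linear policies suffice. Their convex programs [1, Theorems 2 and 3] require a scalar system with $W,N,V>0$ and $C,F\ne0$.

*Approaching $\mathcal R$.* One always has $\mathcal R_{\rm op}\ge\mathcal R$ [1, 2]. Variable-length codes come within $O(n)$ bits of $\mathcal R$ when side information is absent [6, 7] or is also known to the encoder [8]. A logarithmic gap is known for general plants without side information [9]. With decoder-only side information, the bound is known not to be tight [10, 11]. I know of no earlier bound on the gap in that setting that is uniform over systems.

### 1.3 New results

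Let $\bar x_t=E[x_t\mid y^t,z^t,u^{t-1}]$. Let $\Sigma_t$ be its error covariance and $\Sigma_t^-$ the one-step prediction error covariance. With $A_0=0$ and $B_0=0$, put
$$U_t=F_t\Sigma_t^-F_t^\top+V_t,\qquad G_t=\Sigma_t^-F_t^\top U_t^\dagger,\qquad Z_t=\Sigma_t^--G_tU_tG_t^\top-\Sigma_t,$$
$$H_t=F_tA_{t-1},\qquad \Lambda_t=A_{t-1}-G_tH_t,$$
$$\Psi_t(X)=\Lambda_t\big(X-XH_t^\top(H_tXH_t^\top+U_t)^\dagger H_tX\big)\Lambda_t^\top+Z_t .$$
Let $\mathcal S_0=\{0\}$, and let $\mathcal S_t$ be the range of $\Psi_t\circ\dots\circ\Psi_1(0)$. For $T=\infty$, matrices and maps without a subscript denote limits, and $\mathcal S=\sum_{0\le j<n}\Lambda^j\operatorname{ran}Z$.

**Theorem 1 (all dimensions).**

(a) For $T<\infty$, with no rank assumption on the covariances or system matrices,
$$\mathcal R(D)=\min\ \frac1{2T}\sum_{t=1}^T\log\frac{\det^+\Psi_t(X_{t-1})}{\det^+X_t}.$$
Here $X_0=0$, and the minimum is over $X_t\in\mathcal P(\mathcal S_t)$ with $X_t\preceq\Psi_t(X_{t-1})$ and $\frac1T\sum_t\operatorname{tr}\Theta_tX_t\le D$.

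(b) For $T=\infty$,
$$\mathcal R(D)=\min\Big\{\tfrac12\log\frac{\det^+\Psi(X)}{\det^+X}:\ X\in\mathcal P(\mathcal S),\ X\preceq\Psi(X),\ \operatorname{tr}\Theta X\le D\Big\}.$$

Both are convex determinant-maximization programs with linear matrix inequality constraints, as written in Section 2. The value $\mathcal R(D)$ is attained by certainty-equivalent use of $y_t$ and a $k$-dimensional signal $L_t\bar x_t+h_t$, where $h_t$ is standard Gaussian. In (b), $L_t$ is constant.

In the scalar case $\Psi(X)=(\alpha X+\beta)/(\gamma X+\delta)$ in the notation of [1], which recovers the programs there.

**Theorem 2 (achievability).** For $T\le\infty$ and $\mathcal R=\mathcal R(D)$,
$$\mathcal R\ \le\ \mathcal R_{\rm op}(D)\ \le\ \mathcal R+\frac k2\log\Big(1+\frac{\mathcal R}k\Big)+7k+4 .$$
The upper bound is achieved by a code whose word length $m_t$ depends only on $t$. For $T=\infty$, all but finitely many $m_t$ individually satisfy the bound.

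**Theorem 3 (sharpness).** For every $k\ge1$ and $r\ge k^2$ there is an infinite-horizon control problem with $n=\dim u_t=k$, and a $D>0$, such that
$$r-\frac k2\le\mathcal R(D)\le r,\qquad \mathcal R_{\rm op}(D)\ge r+\frac k2\log\frac r{33k^2}.$$

Thus, among all problems with $k$ inputs and $\mathcal R\le r$, the largest gap $\mathcal R_{\rm op}-\mathcal R$ is $\frac k2\log r+O_k(1)$ as $r\to\infty$.

Kostina and Hassibi [12] asked whether fixed-rate schemes can approach the rate-cost lower bounds. Theorem 2 with $F=0$ shows that, for Gaussian plants, they come within a logarithmic term of $\mathcal R$. Our code has growing memory and uses exhaustive search; we make no claim of efficiency.

## 2. Preliminaries and convexity

Finite cost implies that every $u_t$ is square integrable, and we consider only such policies.

**Innovations.** We use the standard facts about Kalman filtering with known inputs ([18]; [1, Proposition 1]). The error $x_t-\bar x_t$ is independent of $(y^t,z^t,u^t)$. Processing $y_t$ before $z_t$ gives, with $\bar x_0=0$,
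$$y_t=H_t\bar x_{t-1}+F_tB_{t-1}u_{t-1}+\eta_t,\qquad \bar x_t=\Lambda_t\bar x_{t-1}+p_t+\zeta_t. \tag{1}$$
The vector $p_t=(I-G_tF_t)B_{t-1}u_{t-1}+G_ty_t$ is known to the decoder. The vector $\eta_t\sim\mathcal N(0,U_t)$ is the innovation of $y_t$, and $\zeta_t\sim\mathcal N(0,Z_t)$ is the update due to $z_t$. These two vectors do not depend on the policy. They are independent of each other, of all earlier observations and controls, and of all random seeds.

**Cost.** Put $\mathcal E_T=\frac1T\sum_{t\le T}E|u_t-K_t\bar x_t|^2_{M_t}$. Then
$$\mathcal J-d_*=\mathcal E_T\quad(T<\infty),\qquad \liminf\mathcal E_T\le\mathcal J-d_*\le\limsup\mathcal E_T\quad(T=\infty). \tag{2}$$
This follows by completing the square and using $E|u_t-K_tx_t|^2_{M_t}=E|u_t-K_t\bar x_t|^2_{M_t}+\operatorname{tr}\Theta_t\Sigma_t$. For infinite-horizon control, the cost of the first $T$ steps equals
$$T\operatorname{tr}SW+\sum_{t\le T}E|u_t-Kx_t|_M^2+E|x_1|^2_{S-Q}-E|x_{T+1}|^2_{S-Q}.$$
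Here $S\succeq Q\succ0$, so the last term is nonpositive. If $\mathcal J<\infty$, it is bounded along a subsequence. This gives (2).

**Condition (H) when $W\succ0$.** Delete each coordinate of $(y_t,z_t)$ that is identically a linear combination of earlier coordinates. This does not change $\mathcal R$, and a code for the reduced system is a code for the original one. Innovation covariances are now nonsingular after the first step.

The Riccati iterates from 0 increase and are bounded by detectability, so they converge to a fixed point. The fixed-point equation is a Lyapunov equation for the limiting filter with forcing term $\succeq W$, so that filter is stable. Iterates from any other start lie between those from 0 and the error covariances of the limiting filter. Hence they have the same limit.

**The map $\Psi_t$.** Dropping subscripts, linear least squares gives
$$\Psi(X)=\min_P\big[(\Lambda-PH)X(\Lambda-PH)^\top+PUP^\top+Z\big] \tag{3}$$
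in the semidefinite order, with minimizer $P=\Lambda XH^\top(HXH^\top+U)^\dagger$. So $\Psi$ is monotone and concave. In particular $\Psi(cX)\succeq c\Psi(X)$ for $0\le c\le1$.

Fix a subspace $\mathcal V$, and let the columns of $\mathsf E$ be an orthonormal basis of it. Put
$$\mathsf Y=[\,H\mathsf E,\ U^{1/2},\ 0\,],\qquad \mathsf X=[\,\Lambda\mathsf E,\ 0,\ Z^{1/2}\,].$$
Choose an orthogonal matrix $O$ with row blocks $O_1,O_2,O_3$, some possibly empty, as follows. The rows of $O_1$ span the row space of $\mathsf Y$. The rows of $O_1$ and $O_2$ together span the sum of the row spaces of $\mathsf Y$ and $\mathsf X$. Define
$$\Phi=\mathsf XO_2^\top,\qquad \Gamma(X)=O\operatorname{diag}(\mathsf E^\top X\mathsf E,\,I,\,I)\,O^\top .$$
Let $\Gamma_{11},\Gamma_{2|1},\Gamma_{3|12}$ be the first diagonal block of $\Gamma$ and its successive Schur complements. This construction extends the null-space construction of [2].

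**Lemma 4.** The matrix $\Phi$ is injective. For $X\in\mathcal P(\mathcal V)$ we have $\Psi(X)=\Phi\Gamma_{2|1}\Phi^\top$, so the range of $\Psi(X)$ depends only on $\mathcal V$. Moreover,
$$f(X):=\tfrac12\log\frac{\det^+\Psi(X)}{\det^+X}=\tfrac12\log\det\Phi^\top\Phi-\tfrac12\log\det\Gamma_{11}(X)-\tfrac12\log\det\Gamma_{3|12}(X), \tag{4}$$
and $f$ is convex and nonincreasing on $\mathcal P(\mathcal V)$.

*Proof.* If $\Phi b=0$, then $O_2^\top b$ lies in the kernels of $\mathsf X$ and $\mathsf Y$ and in the sum of their row spaces. So $b=0$.

Let $\xi\sim\mathcal N(0,\operatorname{diag}(\mathsf E^\top X\mathsf E,I,I))$ and $\xi_i=O_i\xi$. By definition, $\Psi(X)=\operatorname{Cov}(\mathsf X\xi\mid\mathsf Y\xi)$. The vectors $\mathsf Y\xi$ and $\xi_1$ determine each other, and $\mathsf X\xi=\mathsf XO_1^\top\xi_1+\Phi\xi_2$. Hence $\Psi(X)=\Phi\Gamma_{2|1}\Phi^\top$.

Equation (4) now follows from
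$${\det}^+X=\det\Gamma=\det\Gamma_{11}\,\det\Gamma_{2|1}\,\det\Gamma_{3|12}.$$
Finally, $\Gamma$ is affine and monotone in $X$, while Schur complements and $\log\det$ are concave and monotone. ∎

**The programs.** Let $f_t$ be the function (4) for $\Psi_t$ and $\mathcal V=\mathcal S_{t-1}$. Multiplied by $T$, the objective in Theorem 1(a) is
$$\tfrac12\log{\det}^+Z_1+\sum_{t=1}^{T-1}f_{t+1}(X_t)-\tfrac12\log{\det}^+X_T .$$
It is convex, and nonincreasing in each $X_t$. To obtain the standard form, write each $X_t$ in a basis of $\mathcal S_t$. In (4), replace $\Gamma_{3|12}$ by a variable $\Pi_t\succ0$. The constraints are then the cost constraint and
$$\Gamma_t(X_{t-1})\succeq\operatorname{diag}(0,0,\Pi_t),\qquad
\begin{bmatrix}\Lambda_tX_{t-1}\Lambda_t^\top+Z_t-X_t&\Lambda_tX_{t-1}H_t^\top\\ H_tX_{t-1}\Lambda_t^\top&H_tX_{t-1}H_t^\top+U_t\end{bmatrix}\succeq0 .$$

For (b), drop the subscripts. There $U\succ0$, so $\operatorname{ran}\Psi(X)=\Lambda\operatorname{ran}X+\operatorname{ran}Z$. Hence $\Psi$ preserves $\mathcal P(\mathcal S)$, and the $n$-fold iterate $\Psi^n(0)$ lies in $\mathcal P(\mathcal S)$.

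## 3. Proof of Theorem 1

### 3.1 The finite-horizon converse

**Lemma 5.** Consider a policy with all $i_t=I(z^t;u_t\mid u^{t-1},y^t)$ finite. Let $\mathcal G_t=\sigma(y^t,u^t)$, and let $X_t$ be the covariance of $e_t=\bar x_t-E[\bar x_t\mid\mathcal G_t]$. Then $X_t\in\mathcal P(\mathcal S_t)$, $X_t\preceq\Psi_t(X_{t-1})$, and
$$\sum_{t\le T}i_t\ge\sum_{t\le T}\tfrac12\log\frac{\det^+\Psi_t(X_{t-1})}{\det^+X_t}.$$
The same holds if the policy also depends on a σ-field $\mathcal H$ independent of the initial state and noises, provided $\mathcal H$ is added to every conditioning.

*Proof.* By (1) and (3), a linear $\mathcal G_t$-measurable update of $E[\bar x_{t-1}\mid\mathcal G_{t-1}]$ has error covariance $\Psi_t(X_{t-1})$. So $X_t\preceq\Psi_t(X_{t-1})$.

Let $\mathsf E_t$ be an orthonormal basis of $\mathcal S_t$. We show by induction that $X_t\in\mathcal P(\mathcal S_t)$ and that
$$\kappa_t=\tfrac12\log{\det}^+(2\pi eX_t)-h(\mathsf E_t^\top\bar x_t\mid\mathcal G_t)$$
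is finite. It is nonnegative by the Gaussian maximum-entropy bound, and $\kappa_0=0$.

Write $\eta_t=U_t^{1/2}g$ and $\zeta_t=Z_t^{1/2}g'$, with $(g,g')$ standard Gaussian and independent of $(\mathcal G_{t-1},e_{t-1})$. Put $\xi=(\mathsf E_{t-1}^\top e_{t-1},g,g')$ and $\xi_i=O_i\xi$. Then $O\xi$ has covariance $\Gamma=\Gamma_t(X_{t-1})$, and
$$h(\xi_1,\xi_2,\xi_3\mid\mathcal G_{t-1})=\tfrac12\log\det(2\pi e\Gamma)-\kappa_{t-1}.$$
Expand the left side by the chain rule. Its three terms are at most the Gaussian entropies for $\Gamma_{11}$, $\Gamma_{2|1}$ and $\Gamma_{3|12}$. So all three are finite, and
$$h(\xi_2\mid\xi_1,\mathcal G_{t-1})\ge\tfrac12\log\det(2\pi e\Gamma_{2|1})-\kappa_{t-1}.$$

Given $\mathcal G_{t-1}$, knowing $\xi_1$ is the same as knowing $y_t$. Also $\bar x_t-\Phi\xi_2$ is determined by $(\mathcal G_{t-1},y_t)$. Therefore
$$h(\mathsf E_t^\top\bar x_t\mid\mathcal G_{t-1},y_t)\ge\tfrac12\log{\det}^+\big(2\pi e\Psi_t(X_{t-1})\big)-\kappa_{t-1}.$$
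Since $\bar x_t$ is a function of $(z^t,y^t,u^{t-1})$, conditioning also on $u_t$ lowers this entropy by at most $i_t$. The resulting entropy is finite, so $\mathsf E_t^\top X_t\mathsf E_t\succ0$. Together with $X_t\preceq\Psi_t(X_{t-1})$, this gives $X_t\in\mathcal P(\mathcal S_t)$. We also obtain
$$i_t\ge\tfrac12\log\frac{\det^+\Psi_t(X_{t-1})}{\det^+X_t}+\kappa_t-\kappa_{t-1}.$$
Sum over $t$. Adding $\mathcal H$ changes no step. ∎

Since $E|u_t-K_t\bar x_t|^2_{M_t}\ge\operatorname{tr}\Theta_tX_t$, this proves "$\ge$" in (a).

### 3.2 Test channels

A *test channel* is a sequence of matrices $L_t$. Starting from $X_0=0$, it defines
$$Y_t=\Psi_t(X_{t-1}),\quad \Omega_t=I+L_tY_tL_t^\top,\quad J_t=Y_tL_t^\top\Omega_t^{-1},\quad X_t=Y_t-J_t\Omega_tJ_t^\top,\quad \rho_t=\tfrac12\log\det\Omega_t .$$
Equivalently,
$$X_t=\min_J\big[(I-JL_t)Y_t(I-JL_t)^\top+JJ^\top\big]=Y_t^{1/2}\big(I+Y_t^{1/2}L_t^\top L_tY_t^{1/2}\big)^{-1}Y_t^{1/2}. \tag{5}$$
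The inverted matrix has eigenvalues at least 1 with product $4^{\rho_t}$. Hence
$$Y_t\preceq4^{\rho_t}X_t. \tag{6}$$

Let $P_t$ be the minimizer in (3) at $X_{t-1}$. For the signal $c_t=L_t\bar x_t+h_t$, define $\hat x_0=0$ and
$$\begin{aligned}\hat x_t^-&=\Lambda_t\hat x_{t-1}+p_t+P_t(y_t-F_tB_{t-1}u_{t-1}-H_t\hat x_{t-1}),\\ \nu_t&=\Omega_t^{-1/2}(c_t-L_t\hat x_t^-),\qquad \hat x_t=\hat x_t^-+J_t\Omega_t^{1/2}\nu_t .\end{aligned}\tag{7}$$
By (1), the vectors $\bar x_t-\hat x_t$ and $\nu_t$ are fixed linear functions of $(\eta^t,\zeta^t,h^t)$, whatever the controls are.

If the $h_t$ are independent standard Gaussians, then (7) is the Kalman filter. In that case $\operatorname{Cov}(\bar x_t-\hat x_t)=X_t$, and the $\nu_t$ are independent standard Gaussians. With $u_t=K_t\hat x_t$ we get
$$E|u_t-K_t\bar x_t|^2_{M_t}=\operatorname{tr}\Theta_tX_t,\qquad I(z^t;c_t\mid c^{t-1},u^{t-1},y^t)=\rho_t .$$

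This policy has directed information at most $\sum_t\rho_t$, by the data-processing inequality of [2]:
$$\sum_{t\le T}I(z^t;u_t\mid u^{t-1},y^t)\le\sum_{t\le T}I(z^t;c_t\mid c^{t-1},u^{t-1},y^t). \tag{8}$$
For completeness, put $\phi_t=I(z^t;c^t\mid u^t,y^t)$. Expanding $I(z^t;c^t,u_t\mid u^{t-1},y^t)$ in two ways gives
$$I(z^t;u_t\mid u^{t-1},y^t)+\phi_t=I(z^t;c^{t-1}\mid u^{t-1},y^t)+I(z^t;c_t\mid c^{t-1},u^{t-1},y^t).$$
The first term on the right is at most $I(z^t,y_t;c^{t-1}\mid u^{t-1},y^{t-1})$. This equals $\phi_{t-1}$, because $(y_t,z_t)$ is independent of $c^{t-1}$ given $(y^{t-1},z^{t-1},u^{t-1})$. Summing proves (8).

The same proof applies to a code, with $c_t=a_t$. With Kraft's inequality it gives $\mathcal R_{\rm op}\ge\mathcal R$.

### 3.3 Optimal solutions of low rank

**Lemma 6.** Both minima in Theorem 1 are attained. Some minimizer satisfies $\operatorname{rank}(\Psi_t(X_{t-1})-X_t)\le k$ for all $t$ in (a), and $\operatorname{rank}(\Psi(X)-X)\le k$ in (b). In case (b), the set $\{X\succeq0:X\preceq\Psi(X),\ \operatorname{tr}\Theta X\le c\}$ is bounded for every $c$.

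*Proof.* In (a), the choice $X_t=\varepsilon\Psi_t(X_{t-1})$ is feasible for small $\varepsilon>0$. Every feasible $X_t$ is at most $\Psi_t\circ\dots\circ\Psi_1(0)$. Each summand of the objective is nonnegative. So on a sublevel set, $X_t\succeq c_0\Psi_t(X_{t-1})$ for a fixed $c_0\in(0,1]$. By induction, $X_t\succeq c_0^t\,\Psi_t\circ\dots\circ\Psi_1(0)$. Thus sublevel sets are compact.

In (b), $\varepsilon\Psi^n(0)$ is feasible for small $\varepsilon$. On a sublevel set, similarly, $X\succeq c_0^n\Psi^n(0)$. It remains to prove the boundedness claim.

Taking $P=-G$ in (3) gives $X\preceq AXA^\top+GUG^\top+Z$. If the set were unbounded, a limit of $X/\|X\|$ would give a nonzero $X_\infty\succeq0$ with $KX_\infty=0$ and $X_\infty\preceq AX_\infty A^\top$. For tracking this is impossible, since $K=I$. For control it gives $X_\infty\preceq(A+BK)X_\infty(A+BK)^\top$, which contradicts the stability of $A+BK$.

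Now choose a minimizer of largest total trace. For one index $t$, put $Y=\Psi_t(X_{t-1})$, $\Delta=Y-X_t$ and
$$X'=Y-\Delta K_t^\top(K_t\Delta K_t^\top)^\dagger K_t\Delta .$$
Then $X_t\preceq X'\preceq Y$ and $K_tX'K_t^\top=K_tX_tK_t^\top$. Replacing $X_t$ by $X'$ preserves the cost. It preserves feasibility because the maps $\Psi$ are monotone, and it does not increase the objective by Lemma 4. Maximality of the trace gives $X'=X_t$, so $\operatorname{rank}\Delta\le k$. The same argument works without subscripts. ∎

For this minimizer in (a), the matrix $X_t^\dagger-Y_t^\dagger=X_t^\dagger(Y_t-X_t)Y_t^\dagger$ is positive semidefinite of rank at most $k$. Write it as $L_t^\top L_t$ with $L_t\in\mathbb R^{k\times n}$. By (5), this test channel reproduces $X_t$, and $\rho_t$ is the $t$-th term $\frac12\log(\det^+Y_t/\det^+X_t)$. This proves (a).

### 3.4 Infinite horizon: attainment

Let $X$ be the minimizer from Lemma 6. Put $Y=\Psi(X)$ and write $X^\dagger-Y^\dagger=L^\top L$ with $L\in\mathbb R^{k\times n}$. Let $P$ and $J$ be the corresponding minimizers in (3) and (5). Then $X=\mathcal AX\mathcal A^\top+\mathcal B$, where
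$$\mathcal A=(I-JL)(\Lambda-PH),\qquad \mathcal B=(I-JL)(PUP^\top+Z)(I-JL)^\top+JJ^\top .$$

We claim that $\mathcal A$ is stable. Suppose $v^*\mathcal A=\lambda v^*$ with $v\ne0$ and $|\lambda|\ge1$. Then $v^*\mathcal Bv=0$. Hence $v^*J=0$, $v^*P=0$ and $v^*Z=0$, and so $v^*\Lambda=\lambda v^*$.

Let $G'$ and $U'\succ0$ be the gain and innovation covariance of the $z$-update in the limiting filter. Since $Z=G'U'G'^\top$, we have $v^*G'=0$. So $\lambda$ is an eigenvalue of $(I-G'C)\Lambda$, the error matrix of the limiting filter. This contradicts (H).

Use the test channel $L_t=L$ on the actual system. Inserting the fixed gains $P,J$ in (3) and (5) gives $X_t\preceq\mathcal A_tX_{t-1}\mathcal A_t^\top+\mathcal B_t$, with $\mathcal A_t\to\mathcal A$ and $\mathcal B_t\to\mathcal B$. By stability, $X_t\preceq X+o(1)I$, and then $Y_t\preceq Y+o(1)I$. Hence
$$\limsup\rho_t\le f(X),\qquad \limsup\operatorname{tr}\Theta X_t\le D. \tag{9}$$
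With (2) and (8), this proves "$\le$" in (b).

### 3.5 Infinite horizon: converse

Ranks can drop as $\Psi_t\to\Psi$, so we cannot pass to the limit in (a). Instead we reveal a small part of every noise, which makes the filter exactly stationary.

Take a policy with $\mathcal J\le d_*+D$ and finite information rate $r$. Fix $\theta\in(0,1)$. The Riccati iterates from 0 increase to $\Sigma^-$, so they eventually dominate $\theta\Sigma^-$. By monotonicity, $\Sigma^-_{t_0}\succeq\theta\Sigma^-$ for some $t_0$.

On an enlarged probability space, make the following splittings into independent Gaussian parts.

* Split the prediction error at time $t_0$ so that the first part has covariance $\theta\Sigma^-$.
* Split each $w_t,v_t,v'_t$ with $t\ge t_0$ so that the first part has $\theta$ times the original covariance.

Let $\mathcal H$ be generated by all second parts and by $(y^{t_0-1},z^{t_0-1},u^{t_0-1})$. For $t\ge t_0$, the control $u_t$ is independent of $\mathcal H$ given $(z^t,y^t,u^{t-1})$. Hence
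$$I(z^t;u_t\mid u^{t-1},y^t)=I(z^t,\mathcal H;u_t\mid u^{t-1},y^t)\ge I(z^t;u_t\mid u^{t-1},y^t,\mathcal H).$$

Up to $\mathcal H$-measurable offsets, the system from time $t_0$ on is driven by the first parts. Its filter is stationary, with error covariance $\theta\Sigma$ and one-step map $X\mapsto\theta\Psi(X/\theta)$. Renumber $t_0$ as 1, apply Lemma 5, and divide the error covariances by $\theta$. We obtain $X_0=0$ and $X_t\preceq\Psi(X_{t-1})$, with $X_t\in\mathcal P(\mathcal S)$ for $t\ge n$. Moreover,
$$\sum_{t\le T}\tfrac12\log\frac{\det^+\Psi(X_{t-1})}{\det^+X_t}\le rT+o(T),\qquad \theta\operatorname{tr}\Theta(\Sigma+X_t)\le E|u_t-Kx_t|_M^2 .$$

We now average, as in [19]. Put $\bar X=\frac1T\sum_{t=0}^{T-1}X_t$. By (2), along a subsequence of values of $T$,
$$\operatorname{tr}\Theta\bar X\le D_\theta+o(1),\qquad D_\theta=(D+\operatorname{tr}\Theta\Sigma)/\theta-\operatorname{tr}\Theta\Sigma .$$
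Concavity gives $\bar X+X_T/T\preceq\Psi(\bar X)$. By Lemma 6, $\bar X$ is bounded along the subsequence, and therefore $\|X_T\|=O(T)$. It follows that
$$\sum_{t=n}^{T-1}f(X_t)=\sum_{t=n+1}^{T}\tfrac12\log\frac{\det^+\Psi(X_{t-1})}{\det^+X_t}+\tfrac12\log\frac{\det^+X_T}{\det^+X_n}\le rT+o(T).$$

Monotonicity of $\Psi$ gives
$$f(cX)\le f(X)+\tfrac n2\log(1/c)\qquad(0<c\le1). \tag{10}$$
The matrix $\bar X$ dominates $(1-n/T)$ times the average of $X_n,\dots,X_{T-1}$. So Lemma 4 and (10) give $f(\bar X)\le r+o(1)$.

For a suitable $c=D/D_\theta-o(1)$, the matrix $c\bar X$ is feasible in (b). By (10), the minimum in (b) is at most $r+\frac n2\log(D_\theta/D)$. Letting $\theta\to1$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

The encoder rounds a linear function of its observations to a lattice and sends a hash of all lattice points so far. The decoder re-estimates the whole sequence at every step, so it can correct earlier mistakes without the encoder knowing of them.

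This combines lattice binning [13] with ideas from tree codes, anytime codes and sequential binning [14–17]. The main point is that both the number of confusable sequences and the harm done by an error are controlled by the numbers $\rho_t$ alone.

### Step 1. Reserve part of the cost

**Lemma 7.** $\mathcal R(D/4)\le\mathcal R(D)+k$.

*Proof.* Take the optimal test channel for $D$, and let $\Xi_t=K_tX_tK_t^\top$. Append to $L_t$ the rows $L'_t=\sqrt3\,(\Xi_t^\dagger)^{1/2}K_t$.

The updates (3) and (5) are monotone. By induction, the new error covariance is at most $Y_t$ before the old rows are used, and at most $X_t$ after they are used. The matrix $L'_tX_tL_t'^\top$ is 3 times the projection onto $\operatorname{ran}\Xi_t$. So the new rate at time $t$ is at most $\rho_t+\frac k2\log4=\rho_t+k$.

The final covariance $\tilde X_t$ satisfies $K_t\tilde X_tK_t^\top\preceq\Xi_t-\frac34\Xi_t$. Hence $\operatorname{tr}\Theta_t\tilde X_t\le\frac14\operatorname{tr}\Theta_tX_t$. ∎

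From now on, $L_t\in\mathbb R^{k\times n}$ is the optimal test channel **for $D/4$** given by Theorem 1. If $T<\infty$, the averages of $\rho_t$ and $\operatorname{tr}\Theta_tX_t$ are at most $\mathcal R+k$ and $D/4$. If $T=\infty$, the same bounds hold for their limits superior, by (9).

Multiplying $L_t$ on the left by an orthogonal matrix, we may assume that $\Omega_t$ is diagonal. For a finite interval $I$ of times, put
$$\rho(I)=\sum_{j\in I}\rho_j,\qquad \mu(I)=1+\frac{\rho(I)}{k|I|},\qquad \mu_t=\sup_{I\ni t}\mu(I)<\infty .$$
The word lengths are
$$m_t=\Big\lceil\rho_t+\frac k2\log\mu_t\Big\rceil+4k+3 .$$

### Step 2. The code

The Kalman recursion gives $\bar x_t=s_t+b_t$, where $s_t$ is linear in $z^t$ and $b_t$ is linear in $(y^t,u^{t-1})$. The coefficients do not depend on the policy. This splitting is also used in [1].

*Encoder.* Round each coordinate of $L_ts_t$ to one of its two neighbors in $2\mathbb Z$, independently and with probabilities that make the error have mean zero. Call the result $q_t\in(2\mathbb Z)^k$. Send the first $m_t$ binary digits of
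$$\sum_{j\le t}\langle\gamma_{tj},q_j\rangle\bmod1 .$$
The fixed coefficients $\gamma_{tj}\in(\mathbb R/\mathbb Z)^k$ are chosen in Step 3.

*Decoder.* At time $t$, consider every lattice sequence $q'_1,\dots,q'_t$ consistent with all words received. For each one, run (7) with inputs $c'_j=q'_j+L_jb_j$, the actual side information, and the controls actually applied. This gives $\nu'_j$ and $\hat x'_j$. Choose a sequence minimizing $\sum_{j\le t}|\nu'_j|^2$, breaking ties by a fixed rule, and output $u_t=K_t\hat x'_t$.

A minimizer exists because $q'\mapsto\nu'$ is an invertible affine map and the true sequence is a candidate.

Unprimed symbols refer to the true sequence. For it, $c_t=L_t\bar x_t+h_t$, where $h_t$ is the rounding error. Given the past and $(\eta_t,\zeta_t)$, the coordinates of $h_t$ are independent, centered, and confined to intervals of length 2. By Hoeffding's lemma, the conditional expectation of $e^{\langle\lambda,h_t\rangle}$ is at most $e^{|\lambda|^2/2}$.

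Condition successively in reverse time. The moment generating function of any fixed linear function of $(\eta^t,\zeta^t,h^t)$ is then at most its value for the Gaussian test channel. In particular,
$$E|\bar x_t-\hat x_t|^2_{\Theta_t}\le\operatorname{tr}\Theta_tX_t \tag{11}$$
and $Ee^{\langle\lambda,\nu_I\rangle}\le e^{|\lambda|^2/2}$, where $\nu_I=(\nu_j)_{j\in I}$. Averaging the last inequality over $\lambda\sim\mathcal N(0,\frac56\mathrm{Id})$ gives
$$E\exp\big(\tfrac5{12}|\nu_I|^2\big)\le6^{k|I|/2}. \tag{12}$$

### Step 3. A hash that separates all close sequences

Suppose $q'$ first differs from $q$ at time $s$. Put $\delta_j=q'_j-q_j$, $\epsilon_j=\nu'_j-\nu_j$ and $\Delta_j=\hat x'_j-\hat x_j$. By (7), $\Delta_{s-1}=0$ and
$$\Delta_j^-=(\Lambda_j-P_jH_j)\Delta_{j-1},\qquad \epsilon_j=\Omega_j^{-1/2}(\delta_j-L_j\Delta_j^-),\qquad \Delta_j=\Delta_j^-+J_j\Omega_j^{1/2}\epsilon_j. \tag{13}$$
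So $\epsilon$ and $\Delta$ depend only on $\delta$.

Let $I=[s,t]$, and let $\delta\in(2\mathbb Z)^{k|I|}$ have $\delta_s\ne0$. Call $(I,\delta)$ *short* if $|\epsilon_I|^2\le48k|I|\mu(I)$.

**Lemma 8.** The $\gamma_{ij}$ can be chosen so that no two sequences producing the same words up to time $t$ differ by a short pair $([s,t],\delta)$.

*Proof.* Fix $I$ and write $\mu=\mu(I)$. The number of short $\delta$ is at most
$$e^{k|I|/2}\sum_{\delta}\exp\big(-|\epsilon_I|^2/(96\mu)\big).$$
The sum of a nonnegative unimodal function over $\mathbb Z$ is at most its maximum plus its integral. So for $\omega\ge1$ and any real $b$,
$$\sum_{d\in2\mathbb Z}e^{-(d-b)^2/(96\mu\omega)}\le1+\sqrt{24\pi\mu\omega}\le(1+\sqrt{24\pi})\sqrt{\mu\omega}.$$
Sum over $\delta_t$, then $\delta_{t-1}$, and so on, with $\omega$ running through the diagonal entries of $\Omega_j$. Since $\sqrt e\,(1+\sqrt{24\pi})<16$, the number of short $\delta$ is at most
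$$\prod_{j\in I}2^{\rho_j}(16\sqrt\mu)^k\le\prod_{j\in I}2^{m_j-3}.$$

Say that a short pair is *separated* if, for some $i\in I$, the point $\sum_{j=s}^i\langle\gamma_{ij},\delta_j\rangle$ of $\mathbb R/\mathbb Z$ is at distance at least $2^{-m_i}$ from 0. Two sequences with a separated difference produce different words at time $i$.

For finite $T$, choose the columns $(\gamma_{is})_{i\ge s}$ in the order $s=T,T-1,\dots,1$. Pairs starting at $s$ involve only columns $s$ and later. With the later columns fixed, draw column $s$ uniformly at random. Since $\delta_s$ is a nonzero integer vector, the sums above are independent and uniform. So a short pair is unseparated with probability $\prod_{i\in I}2^{1-m_i}$.

The expected number of unseparated pairs starting at $s$ is therefore at most $\sum_{\ell\ge1}4^{-\ell}<1$. Some choice of column $s$ separates them all.

For $T=\infty$, each separation condition defines a closed subset of a compact product of circles. Any finitely many of these sets intersect, so all of them do. ∎

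### Step 4. The cost of decoding errors

For $X\succeq0$, let $[v]_X$ be the least $\alpha\in[0,\infty]$ such that $vv^\top\preceq\alpha^2X$, with value $\infty$ if there is none. Equivalently, $|\langle p,v\rangle|\le\alpha|p|_X$ for all $p$. So $[\cdot]_X$ satisfies the triangle inequality.

We have $(\Lambda_j-P_jH_j)X_{j-1}(\Lambda_j-P_jH_j)^\top\preceq Y_j$ and $J_j\Omega_jJ_j^\top\preceq Y_j$. With (6) and (13), this gives
$$[\Delta_j]_{X_j}\le2^{\rho_j}[\Delta_j]_{Y_j}\le2^{\rho_j}\big([\Delta_{j-1}]_{X_{j-1}}+|\epsilon_j|\big).$$
Iterating and applying Cauchy–Schwarz, we get for $I=[s,t]$
$$|\Delta_t|^2_{\Theta_t}\le4^{\rho(I)}\,|I|\,|\epsilon_I|^2\operatorname{tr}\Theta_tX_t. \tag{14}$$

Suppose the sequence chosen at time $t$ first differs from the true one at time $s$. Minimality gives $|\nu'_I|\le|\nu_I|$, so $|\epsilon_I|\le2|\nu_I|$. By Lemma 8 the difference is not short. Hence
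$$|\nu_I|^2>\tau_I:=12\big(k|I|+\rho(I)\big).$$
For $a\ge0$ we have $a\,\mathbf 1\{a>\tau\}\le\frac{12}e\,e^{a/12}e^{(a-\tau)/3}$. So (12) gives
$$E\big[|\nu_I|^2\,\mathbf 1\{|\nu_I|^2>\tau_I\}\big]\le\frac{12}e\,(\sqrt6\,e^{-4})^{k|I|}\,e^{-4\rho(I)} .$$
The last factor absorbs $4^{\rho(I)}$ in (14), and $\sqrt6\,e^{-4}<0.045$. Summing over $s$ yields
$$E|\hat x'_t-\hat x_t|^2_{\Theta_t}\le\operatorname{tr}(\Theta_tX_t)\cdot\frac{48}e\sum_{\ell\ge1}\ell\,(0.045)^\ell\le\operatorname{tr}\Theta_tX_t .$$
With (11), this gives $E|u_t-K_t\bar x_t|^2_{M_t}\le4\operatorname{tr}\Theta_tX_t$ for every $t$. By (2), $\mathcal J\le d_*+D$.

### Step 5. The rate

Let $T<\infty$, and put $\bar\mu=\mu([1,T])\le2(1+\mathcal R/k)$. The set $\{t:\mu_t>\lambda\}$ is a union of intervals with $\mu(I)>\lambda$. A minimal subcover covers each point at most twice, so the set has at most $2T\bar\mu/\lambda$ elements.

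Integrating this tail bound gives $\frac1T\sum_t\ln(\mu_t/2\bar\mu)\le\int_0^\infty e^{-a}\,da=1$. Therefore
$$\frac1T\sum_tm_t\le\mathcal R+k+\frac k2\log\big(4e(1+\mathcal R/k)\big)+4k+4\le\mathcal R+\frac k2\log(1+\mathcal R/k)+7k+4 .$$

Let $T=\infty$. As $t\to\infty$, any fixed initial segment has vanishing weight in the intervals containing $t$. Since $\limsup\rho_t\le\mathcal R+k$, we get $\limsup\mu_t\le2+\mathcal R/k$. Hence
$$\limsup m_t\le\mathcal R+\frac k2\log(1+\mathcal R/k)+5.5k+4 .$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

The idea is that a decoder with very small error must remain fairly accurate when it is given false side information. The message therefore nearly determines the source by itself.

**Lemma 9.** Let $w\sim\mathcal N(0,\sigma^2I_k)$ and $v\sim\mathcal N(0,I_k)$ be independent, and let $y=w+v$. Let $a$ be a discrete function of $w$, and suppose $E|w-g(a,y)|^2\le k\varepsilon$. Then
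$$H(a)\ge\varphi(\varepsilon):=\frac k2\log\frac{\sigma^2}{40\,\varepsilon\,\big(1+\sigma e^{k\sigma^2/8}\sqrt\varepsilon\big)} .$$
The function $\varphi$ is convex and decreasing.

*Proof.* We have $H(a)=I(w;a\mid y)+I(y;a)$. The maximum-entropy bound gives
$$I(w;a\mid y)\ge\frac k2\log\frac{\sigma^2}{(1+\sigma^2)\varepsilon}.$$

Let $j\in\mathbb Z^k$ be the nearest lattice point to $w/\sigma$. Each coordinate of $j$ has second moment at most $9/4$. Adding independent uniform noise to $j$ shows that
$$H(j)\le\frac k2\log\big(2\pi e(\tfrac94+\tfrac1{12})\big)\le\frac k2\log40 .$$

Let $\pi_j$ be the nearest-point projection onto the cube with center $\sigma j$ and side $\sigma$. This cube contains $w$. Put $\psi_w(y')=|w-\pi_jg(a,y')|^2$. Then $\psi_w(y')$ is at most both $k\sigma^2$ and $|w-g(a,y')|^2$.

Let $\tilde v$ be an independent copy of $v$, and put $\tilde w=\pi_jg(a,\sigma j+\tilde v)$. Given $w$, the likelihood ratio of $\mathcal N(\sigma j,I)$ with respect to $\mathcal N(w,I)$ has second moment $e^{|w-\sigma j|^2}\le e^{k\sigma^2/4}$. By Cauchy–Schwarz,
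$$E|w-\tilde w|^2\le e^{k\sigma^2/8}\big(E\psi_w(y)^2\big)^{1/2}\le k\sigma e^{k\sigma^2/8}\sqrt\varepsilon .$$
Also $E|y-\tilde w|^2=k+E|w-\tilde w|^2$. Hence
$$I(y;a)+H(j)\ge I(y;a,j,\tilde v)\ge h(y)-h(y-\tilde w)\ge\frac k2\log\frac{1+\sigma^2}{1+\sigma e^{k\sigma^2/8}\sqrt\varepsilon}.$$
Combining the bounds gives $H(a)\ge\varphi(\varepsilon)$. The last claim holds because $\log\varepsilon$ and $\log(1+c\sqrt\varepsilon)$ are concave and increasing for $c>0$. ∎

Now take
$$A=B=C=F=Q=R=V=I_k,\qquad N=0,\qquad W=\Sigma_1^-=\sigma^2I_k,\qquad \sigma^2=\frac{4r\ln2}{k^2}>2 .$$
Let $\varepsilon=4^{-r/k}=e^{-k\sigma^2/2}\le\frac14$ and $D=k\varepsilon$.

Condition (H) holds, and $\bar x_t=x_t$. The Riccati equation gives $\Theta=I$, and $K$ is a nonzero multiple of $I$. Also
$$\Psi(X)=\big((X+\sigma^2I)^{-1}+I\big)^{-1},\qquad\text{so}\qquad \tfrac12I\preceq\Psi(X)\preceq I .$$
The matrix $X=\varepsilon I$ is feasible in Theorem 1(b), and every feasible $X$ has $\det X\le\varepsilon^k$. Hence $r-k/2\le\mathcal R(D)\le r$.

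Consider any code with $\mathcal J\le d_*+D$. By (2),
$$\liminf_T\frac1T\sum_{t\le T}E|x_t-K^{-1}u_t|^2\le k\varepsilon .$$
Fix $t$, and condition on all random seeds and on $(x^{t-1},y^{t-1},a^{t-1},u^{t-1})$. Then $x_t$ is a known vector plus a fresh $w\sim\mathcal N(0,\sigma^2I)$. The word $a_t$ is a function of $w$, and $K^{-1}u_t$ is a function of $(a_t,w+v_t)$.

Apply Kraft's inequality and Lemma 9 conditionally. Then apply Jensen's inequality, first over the conditioning and then over $t$. The code has rate at least $\varphi(\varepsilon)$.

Finally, $\sigma e^{k\sigma^2/8}\sqrt\varepsilon=\sigma e^{-k\sigma^2/8}\le2e^{-1/2}<1.22$. Therefore
$$\mathcal R_{\rm op}(D)\ge\frac k2\log\frac1\varepsilon+\frac k2\log\frac{\sigma^2}{89}\ge r+\frac k2\log\frac r{33k^2}.\qquad∎$$

The same proof applies if encoder and decoder share randomness and the encoder learns $y_t$ and $u_t$ with a delay of one step.
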